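\documentclass[aps,prb,onecolumn,eqsecnum,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Strong scattering and the maximum attenuation of surface waves
at nonuniform fluid interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering and damping of surface waves by a monolayer with a
spatially varying compression modulus $B$ are treated to all orders in
the contrast. For a circular domain of any size and contrast, the four
amplitudes connecting transverse and longitudinal waves are found
explicitly at leading order in the viscosity. For random or periodic
films, the loss of the coherent wave by absorption and multiple
scattering together is shown never to exceed the loss under one
particular uniform film. This bound is exact at every viscosity,
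wavelength, coverage and domain size, and no nonuniform film attains
it. At small viscosity and away from Bragg resonance, we determine all
complex wavevectors that can be produced by films with given averages
of $B$ and $1/B$. For soft films the greatest possible damping is linear
in the mean modulus, whereas that of a uniform film is quadratic.
Consequences for measurements in coexistence regions are discussed.
\end{abstract}

\pacs{47.35.Pq, 68.03.Kn, 68.18.-g}
\maketitle

\section{Introduction}

A single layer of amphiphilic molecules strongly damps ripples on water,
because it resists the compression that accompanies a wave and so shears
the liquid beneath it. Over much of its phase diagram such a layer is a
patchwork of domains with very different compressibilities. Damping can
be especially large there. A fivefold increase has been measured near
the dense end of the gas/liquid-expanded coexistence region of
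pentadecanoic acid~\cite{LEE}.

The theory of uniform films is classical~\cite{DOR,LEV,LUC} and predicts
a maximum of the damping at an intermediate modulus. Chou and
Nelson~\cite{CN} proposed scattering by domains as a further source of
attenuation. They computed the amplitudes for a circular domain in the
first Born approximation, at lowest order in the viscosity, and added the
cross sections of independent scatterers. They also observed that the
approximation becomes doubtful for the large domains and contrasts at
which the effect would be measurable.

Later work has removed these restrictions only in part. Chou, Lucas and
Stone~\cite{CLS} solved numerically for a disc of finite tension contrast
on an ideal fluid, and formulated the viscous problem without solving it.
Chou~\cite{CHOU} found the bands of periodic surfaces, again on an ideal
fluid. For finely divided films, Lucassen~\cite{COMP} argued that the
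compressibilities of the patches should be averaged. Sampson
\emph{et al.}~\cite{ICE} bounded the viscoelasticity of a homogenized
layer of floating ice, a description suited to waves much longer than
the floes. We know of no result that determines how much attenuation a
patchy monolayer can produce when its contrast, coverage and domain size
are unrestricted.

We answer this question with tools borrowed from the theory of
composites. The series used below is that of Eyre and Milton~\cite{EM}.
Bounds in the form of circular arcs go back to Bergman and
Milton~\cite{BM}, and passivity is a familiar constraint on effective
media and on scattering~\cite{PASS}. What is new is the solution of the
monolayer problem, with bounds that hold at finite wavelength and are
shown to be optimal.

In Section II the linearized Navier--Stokes problem is reduced to one
scalar equation on the surface, which is solved by a series that
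converges at any contrast. Section III gives the amplitudes for a
circular domain, Eqs.~(\ref{AMP}) and (\ref{MIE}). These replace the
Born amplitudes of Ref.~\onlinecite{CN} and correct their angular
dependence.

Our main result, Eq.~(\ref{MAX}), is derived in Section IV. With
scattering included to all orders, no pattern of domains extinguishes the
coherent wave as strongly as the best uniform film. In Section V we fix
the averages of $B$ and $1/B$ and find, at small viscosity, the full range
of complex wavevectors that remains possible. Experiments are considered
in Section VI. The Appendices contain the elimination of the bulk flow and
the justification of the small viscosity limit.

\section{Model for a Film of Varying Compressibility on a Viscous Fluid}

An incompressible liquid of unit density and viscosity $\nu>0$ fills
$z<0$, and all fields vary as $e^{-i\omega t}$ with $\omega>0$. As in the
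viscous calculation of Ref.~\onlinecite{CN}, coexisting phases share one
equilibrium tension $\sigma>0$ and line tension is neglected. Let $\eta$
be the height of the surface, $d$ its relative change of area, and $s$ the
change of tension. The film obeys
\begin{equation}
d=C(\vec r)\,s,\qquad C\equiv 1/B .
\end{equation}
We assume $C_-\le |C|\le C_+$ for some positive constants, whose ratio is
arbitrary. A dilatational viscosity is allowed in Sections II and IV by
taking $0\le\arg C\le\pi/2$. Elsewhere $C$ is real.

With $\Pi$ the dynamic pressure, $g$ the acceleration of gravity and $f$
an applied normal stress, the conditions at $z=0$ are
\begin{equation}
\nu(\partial_z\vec v_\perp+\nabla_{\!\perp}v_z)=\nabla_{\!\perp}s,
\qquad
-\Pi+2\nu\partial_zv_z=\sigma\nabla_\perp^2\eta-g\eta+f .
\label{BC}
\end{equation}
The tangential force is $\nabla_{\!\perp}(Bd)$. Reference~\onlinecite{CN}
uses $B\nabla_{\!\perp}d$, which is the same within each phase but omits
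a force on the domain edges. We keep that force, since the tension must
balance across a massless edge.

For a Fourier component of wavenumber $q$, put
$l=\sqrt{q^2-i\omega/\nu}=l'-il''$, where $l',l''>0$ and
$l'^2-l''^2=q^2$. Solving for the bulk flow (Appendix A) gives
\begin{equation}
f=a\eta+bd,\qquad -s=b\eta+cd, \label{SYS}
\end{equation}
with
\begin{equation}
a=h(q)-i\omega\nu(l+q),\qquad
b=-i\omega\nu\,\frac{l-q}{q},\qquad
c=-i\omega\nu\,\frac{l+q}{q^2}. \label{ABC}
\end{equation}
Here $h(q)=g+\sigma q^2-\omega^2/q$, and its positive zero $p$ is the
inviscid wavenumber. For constant $B$ one recovers the classical
dispersion relation $a(c+B)=b^2$.

The imaginary parts of (\ref{ABC}) give the dissipation identity
\begin{equation}
\Im(d^*s-\eta^*f)=\omega\nu\left[\,l'\,|\eta+d/q|^2+q\,|\eta-d/q|^2\right].
\label{DISS}
\end{equation}
The right side is positive definite, so $\Delta\equiv ac-b^2\neq0$. We may
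therefore solve (\ref{SYS}) for $d$ and set $d=Cs$, which leaves
\begin{equation}
(C+Y)\,s=-(b/\Delta)f,\qquad Y(q)\equiv a/\Delta . \label{MAIN}
\end{equation}
In this equation $C$ multiplies in real space, while $Y$ and $b/\Delta$
multiply in Fourier space.

Two properties of $Y$ will be needed. When $f=0$ we have $d=-Ys$, and the
left side of (\ref{DISS}) is $|s|^2\Im Y$. The second equation in
(\ref{SYS}) reads $qs=i\omega\nu[\,l(\eta+d/q)-q(\eta-d/q)]$. The Schwarz
inequality then gives $q^2\le\omega\nu(|l|^2/l'+q)\Im Y$. Since
$|l|^2\le2l'^2$ and $q\le l'$,
\begin{equation}
\Im Y(q)\ge\frac{q^2}{3\omega\nu l'} . \label{IMY}
\end{equation}
Next, $Y\sim1/c$ both as $q\to0$ and as $q\to\infty$. Thus $Y(0)=0$, and
$\arg Y$ tends to $3\pi/4$ and $\pi/2$ in the two limits. By continuity
and (\ref{IMY}), there is an angle $\vartheta$ such that
\begin{equation}
0<\arg Y(q)\le\vartheta\quad(q>0),\qquad 3\pi/4\le\vartheta<\pi .
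\label{SEC}
\end{equation}

Now choose $\Lambda=e^{i\vartheta/2}\sqrt{C_-C_+}$ and define
$K_C=(\Lambda-C)/(\Lambda+C)$ and $K_Y=(\Lambda-Y)/(\Lambda+Y)$. The phases
of $C/\Lambda$ and $Y/\Lambda$ are at most $\vartheta/2<\pi/2$ in
magnitude. Hence $\sup|K_C|<1$ and $|K_Y|\le1$. The identity
$2\Lambda(C+Y)=(\Lambda+C)(1-K_CK_Y)(\Lambda+Y)$ yields
\begin{equation}
(C+Y)^{-1}=2\Lambda(\Lambda+Y)^{-1}\sum_{n=0}^\infty(K_CK_Y)^n\,
(\Lambda+C)^{-1}. \label{SERIES}
\end{equation}
The series converges geometrically in mean square. Equation (\ref{MAIN})
therefore has a unique solution for every pattern, contrast and viscosity.

\section{Scattering from a Circular Domain of Arbitrary Contrast}

Let $C=C_0+\delta C$, where $\delta C$ vanishes outside a bounded region.
The transverse and longitudinal waves of the background have complex
wavenumbers $k_t$ and $k_l$, which are roots of $C_0+Y(k)=0$. For an
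incident tension wave $e^{ik_jx}$, with $j=t$ or $l$, the total field is
\begin{equation}
s=e^{ik_jx}-(C+Y)^{-1}\delta C\,e^{ik_jx}. \label{TOT}
\end{equation}
The scattered part can also be written $-(C_0+Y)^{-1}\delta C\,s$. A simple
root $k_{j'}$ contributes $ik_{j'}H_0^{(1)}(k_{j'}r)/2Y'(k_{j'})$ to the
kernel of $(C_0+Y)^{-1}$. As in Ref.~\onlinecite{CN}, the amplitude is
defined as the coefficient of $e^{ik_{j'}r}/\sqrt r$ in this pole
contribution. With $\hat n=(\cos\theta,\sin\theta)$,
\begin{equation}
g_{jj'}(\theta)=-\frac{e^{i\pi/4}}{Y'(k_{j'})}\sqrt{\frac{k_{j'}}{2\pi}}
\int d^2r\;e^{-ik_{j'}\hat n\cdot\vec r}\,\delta C\,s . \label{EXAMP}
\end{equation}
When $j=j'$ this is also the amplitude for the height.

To evaluate (\ref{EXAMP}) at small viscosity we introduce
\begin{equation}
\epsilon=p\sqrt{\frac\nu\omega},\qquad
B_*=\frac{\sqrt{2\omega^3\nu}}{p^2},\qquad
\alpha_*=\frac{p}{v_g}\sqrt{\frac{\omega\nu}{2}},\qquad
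u=\frac{B_*}{B},\qquad \tau=-1+i, \label{SCALES}
\end{equation}
where $v_g=ph'(p)/2\omega$ is the group velocity. In the rest of this
Section, and in Section V, lengths are measured in units of $1/p$ and times
in units of $1/\omega$. The small viscosity limit means $\epsilon\to0$ with
the function $u(\vec r)$ held fixed. No expansion in $u$ is made.

Appendix B shows that $y\equiv B_*Y$ tends to $\tau q^2$ for $q\ne1$, and
that $y(1+\alpha_*z)\to\tau+1/z$ for $z\neq0$. Both limits are locally
uniform limits of analytic functions, so simple roots and derivatives
converge as well. Therefore
\begin{equation}
k_t\simeq1-\frac{\alpha_*}{u_0+\tau},\qquad
y'(k_t)\simeq-\frac{(u_0+\tau)^2}{\alpha_*},\qquad
k_l\to\kappa_0,\qquad y'(k_l)\to2\tau\kappa_0, \label{POLES}
\end{equation}
where $\kappa_n=\sqrt{-u_n/\tau}=2^{-1/4}\sqrt{u_n}\,e^{i\pi/8}$. The damping
of a uniform film is thus $\alpha_*/[1+(u_0-1)^2]$, with the classical
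maximum $\alpha_*$ at $B=B_*$.

Take a disc of radius $R$ in which $u=u_1=u_0+\delta u$. Let
$k,k'\in\{1,\kappa_0\}$ be the limits of $k_j$ and $k_{j'}$. By Appendix B,
the scattered part of (\ref{TOT}) converges in mean square, and the limiting
field satisfies
\begin{equation}
(\nabla_\perp^2+\kappa_n^2)\,s=(\kappa_0^2-k^2)\,e^{ikx},
\end{equation}
with $n=1$ inside the disc and $n=0$ outside. Both $s$ and $\partial_rs$ are
continuous at $r=R$. In polar coordinates $(r,\varphi)$, with
$H_m\equiv H_m^{(1)}$ and $A=(\kappa_0^2-k^2)/(\kappa_1^2-k^2)$,
\begin{equation}
s=\begin{cases}
Ae^{ikx}+\sum_m i^m\beta_mJ_m(\kappa_1r)e^{im\varphi},& r<R,\\[2pt]
e^{ikx}+\sum_m i^m\gamma_mH_m(\kappa_0r)e^{im\varphi},& r>R.
\end{cases}
\end{equation}
Define
\begin{align}
U_m(k)&=R\left[\kappa_0J_m(kR)H_m'(\kappa_0R)-kJ_m'(kR)H_m(\kappa_0R)\right],\\
V_m(k)&=R\left[\kappa_1J_m(kR)J_m'(\kappa_1R)-kJ_m'(kR)J_m(\kappa_1R)\right].
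\end{align}
Eliminating $\gamma_m$ between the two matching conditions gives
$\beta_m=(1-A)U_m(k)/U_m(\kappa_1)$. The denominator cannot vanish, since
the solution is unique. The integral in (\ref{EXAMP}) follows from Lommel's
formula, $\int_0^RJ_m(k'r)J_m(\kappa_1r)\,r\,dr=V_m(k')/(k'^2-\kappa_1^2)$.
At leading order in $\epsilon$ the four amplitudes are
\begin{equation}
g_{jt}=\frac{e^{i\pi/4}\,\alpha_*}{\sqrt{2\pi}\,(u_0+\tau)^2}\,I(k,1),
\qquad
g_{jl}=-\frac{e^{i\pi/4}}{2\tau\sqrt{2\pi\kappa_0}}\,I(k,\kappa_0),
\label{AMP}
\end{equation}
where, with $Q^2=k^2+k'^2-2kk'\cos\theta$,
\begin{equation}
I(k,k')=2\pi\,\delta u\left[A\,\frac{RJ_1(QR)}{Q}
+\frac{\kappa_0^2-\kappa_1^2}{(\kappa_1^2-k^2)(\kappa_1^2-k'^2)}
\sum_{m=-\infty}^{\infty}\frac{U_m(k)V_m(k')}{U_m(\kappa_1)}\,e^{im\theta}
\right]. \label{MIE}
\end{equation}

At weak contrast the transverse amplitude reduces to the first term with
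$A=1$. This is the Born form factor, but without the factor $\cos\theta$
found in Ref.~\onlinecite{CN}. That factor comes from projecting
$\delta B\,\nabla_{\!\perp}d$ on the outgoing direction, and it disappears
when the edge force is included.

For $R\to0$ at any contrast, only the $m=0$ term of the sum matters. Since
$U_0(k)/U_0(\kappa_1)\to1$ and $V_0(k')\simeq(k'^2-\kappa_1^2)R^2/2$,
\begin{equation}
I\simeq\pi R^2B_*\left(\frac1{B_1}-\frac1{B_0}\right). \label{SMALL}
\end{equation}
A small domain thus scatters isotropically, in proportion to its contrast in
compressibility. Linearizing in $\delta B$ overestimates its amplitude by the
factor $B_1/B_0$.

\section{Multiple Scattering and the Maximum Attenuation}

We return to dimensional variables and arbitrary viscosity. Let $C(\vec r)$
be any statistically homogeneous pattern, and let $\av{\cdot}$ denote the
ensemble average. Periodic patterns are included by averaging over
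translations. Apply the stress $f=e^{ikx}$, with $k>0$.

The fields are $e^{ikx}$ times stationary random functions, and we use the
inner product $(s_1,s_2)=\av{s_1^*s_2}$. Such fields have a spectral
resolution into plane waves, on each of which $Y$ acts by multiplication.
The solution (\ref{SERIES}) therefore applies unchanged. Split each field
into coherent and fluctuating parts, as in $s=\bar se^{ikx}+\tilde s$ with
$\av{\tilde s}=0$. The averaged Green's function is $G(k)=\bar\eta$, and we
write
\begin{equation}
\Gamma(k)\equiv-\Im G(k)^{-1}.
\end{equation}
The applied stress supplies the mean power $\omega\Gamma|\bar\eta|^2/2$ per
unit area. Thus $\Gamma$ measures the total extinction of the coherent wave.
It counts the energy dissipated directly and the energy first scattered into
other waves of either kind.

The forcing has no fluctuating part, so $\tilde d=-Y\tilde s$. Inserting this
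in $(s,Cs)=(s,d)=\bar s^*\bar d+(\tilde s,\tilde d)$ gives
\begin{equation}
\bar s^*\bar d=(s,Cs)+(\tilde s,Y\tilde s). \label{ID}
\end{equation}
Both terms on the right lie in the sector $0\le\arg\le\vartheta<\pi$. The
first is nonzero, because $b\ne0$ implies $s\ne0$. Hence $\bar s$ and
$\bar d$ are nonzero, and the effective modulus
\begin{equation}
B_e(k)\equiv1/C_e(k)\equiv\bar s/\bar d
\qquad\text{satisfies}\qquad \Im B_e\le0 . \label{PASSIVE}
\end{equation}
The coherent parts obey (\ref{SYS}) at $q=k$, so that exactly
\begin{equation}
G^{-1}=a-\frac{b^2}{c+B_e}. \label{G}
\end{equation}

Put $l_\pm=l'\pm k$, and note that $l''^2=l_+l_-$. Then
\begin{equation}
a=h-\omega\nu(l''+il_+),\qquad
b=-\frac{\omega\nu}{k}(l''+il_-),\qquad
c=-\frac{\omega\nu}{k^2}(l''+il_+).
\end{equation}
By (\ref{PASSIVE}), $c+B_e$ lies on or below the horizontal line through $c$.
Its reciprocal is therefore $ik^2(1+\zeta)/(2\omega\nu l_+)$ for some
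$|\zeta|\le1$, and
\begin{equation}
G^{-1}=a-\frac{i\omega\nu\,(l''+il_-)^2}{2l_+}\,(1+\zeta).
\end{equation}
Collecting real and imaginary parts, we find that $G^{-1}$ is confined to a
disc that does not depend on the film:
\begin{equation}
\left|\,G^{-1}-h+\frac{2\omega\nu kl''}{l_+}+i(2\omega\nu l'-\varrho)\right|
\le\varrho,\qquad \varrho=\omega\nu l'\,\frac{l_-}{l_+}. \label{DISC}
\end{equation}
The lowest point of this disc has $\Gamma=2\omega\nu l'$, and it corresponds
to a single value of $B_e$. That value is $B_m=2\omega\nu l''/k^2$, since
\begin{equation}
\frac{b^2}{c+B_m}=\omega\nu\,\frac{(l''+il_-)^2}{l''-il_+}
=\omega\nu\left(il_--\frac{l''l_-}{l_+}\right)
\end{equation}
gives $\Gamma=\omega\nu(l_++l_-)$.

Suppose that some film has $B_e=B_m$. The left side of (\ref{ID}) is then
real, so both terms on the right are real. By (\ref{IMY}), $\tilde s$ contains
only the wavevector zero. It is constant in space, and $\tilde d=0$. It
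follows that $d=\bar de^{ikx}$ and $s=Bd$ vanish nowhere, so $\Im(s,Cs)=0$
forces $C$ to be real. But $B=s/d=B_m+(\tilde s/\bar d)e^{-ikx}$ can be real
everywhere only if $\tilde s=0$. We have proved that, for every statistically
homogeneous film and all $k$, $\omega$ and $\nu$,
\begin{equation}
\boxed{\;\Gamma(k)\le2\omega\nu\,\Re\sqrt{k^2-i\omega/\nu}\;}
\label{MAX}
\end{equation}
\emph{with equality if and only if the film is uniform and elastic, with
modulus $B_m=2\omega\nu l''/k^2$.} At $k=p$ and small viscosity,
$B_m\simeq B_*$.

The inequality extends to any passive film that acts on the liquid only by
tangential forces, such as one with shear elasticity or shear viscosity. In a
steady oscillation such a film does no positive net work on the liquid. The
fluctuating components of the flow are driven by the film alone, and so is the
coherent shear flow along $\hat y$. These components therefore absorb work
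from it. The work done through the coherent longitudinal force,
$-\frac12\omega\Im(\bar s^*\bar d)$, cannot then be positive. This is
(\ref{PASSIVE}), which is all that (\ref{DISC}) requires.

There is also a bound in real space. The real part of the center of the disc,
$h-2\omega\nu kl''/l_+$, passes from $-\infty$ to $+\infty$ as $k$ increases,
and so vanishes at some $k_*$. There the lowest point of the disc is also the
farthest from the origin, and $|G(k_*)|\ge1/(2\omega\nu l')$. A straight
wavemaker with integrable profile $f(x)$ produces a mean height whose Fourier
transform is $G(k)\hat f(k)$. A transform is bounded by the integral of the
modulus of the function, so
\begin{equation}
\int_{-\infty}^{\infty}|\av{\eta(x)}|\,dx\;\ge\;
\frac{|\hat f(k_*)|}{2\omega\nu\,l'(k_*)} . \label{LENGTH}
\end{equation}
At small viscosity $k_*\to p$, and the right side is asymptotic to
$\eta_0/\alpha_*$. Here $\eta_0=|\hat f(p)|/h'(p)$ is the amplitude that the
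wavemaker would launch toward $+x$ on an ideal fluid. For a wavemaker
radiating in that direction only, the integral divided by $\eta_0$ is the
attenuation length. At leading order this length is therefore at least
$1/\alpha_*$, whether or not the decay is exponential. The estimate is uniform
over all patterns, including Bragg gratings and arbitrarily large domains.

\section{Attainable Wavevectors at Small Viscosity}

More can be said when $\av B$ and $\av C$ are known. For two coexisting phases
they follow from the two moduli and the area fraction. Take $C$ real and not
constant, so that $\av B\av C>1$, and drop the common factor $e^{ikx}$ from
the fields. Projecting $s$ on the functions $1$ and $B$, in the inner product
weighted by $C$, gives
\begin{equation}
s=\xi_1+\xi_2B+s_\perp,\qquad \av{Cs_\perp}=\av{s_\perp}=0 .
\end{equation}
Then $\bar s=\xi_1+\xi_2\av B$ and $\bar d=\xi_1\av C+\xi_2$, while
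\begin{equation}
(s,Cs)=|\xi_1|^2\av C+2\Re(\xi_1\xi_2^*)+|\xi_2|^2\av B+(s_\perp,Cs_\perp).
\end{equation}
Substitution in (\ref{ID}) leaves
\begin{equation}
\left(\av B\av C-1\right)\xi_1\xi_2^*=(s_\perp,Cs_\perp)+(\tilde s,Y\tilde s).
\end{equation}
The number $w=\xi_1/(\xi_2\av B)$ has the phase of the right side. Hence, at
any viscosity,
\begin{equation}
C_e=\frac{\av B^{-1}+w\av C}{1+w},\qquad 0\le\arg w\le\vartheta, \label{LENS}
\end{equation}
where the values $w=0$ and $w=\infty$ are allowed.

Now let $\epsilon\to0$ for a fixed pattern $u(\vec r)$, in the units of
Section III. We call the pattern nonresonant if no stationary field of zero mean
constructed from it has spectral weight on the circle $|\hat x+\vec q|=1$. For
a periodic film this means that no Bragg condition is met. Random patterns that
are independent beyond a finite distance, such as equal discs with Poisson
distributed centers, have absolutely continuous spectra and are always
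nonresonant.

For a nonresonant pattern and $k=1+\alpha_*z$, with $z$ real, Appendix B shows
that $B_*C_e$ has a limit $u_e$ independent of $z$. The limit is obtained by
setting $k=1$ and replacing $y$ with $\tau q^2$. Rewrite (\ref{G}) as
\begin{equation}
G^{-1}=a-\frac{b^2}{c}+\frac{(b/c)^2}{C_e+1/c}.
\end{equation}
Since $a-b^2/c=\sqrt2\,\epsilon z+O(\epsilon^2)$, $b/c\to1$ and
$B_*/c\to\tau$,
\begin{equation}
\frac{G^{-1}}{\sqrt2\,\epsilon}\to z+\frac1{u_e+\tau}.
\end{equation}
This is the line shape of an exponentially damped wave with wavenumber
\begin{equation}
k_e=1-\frac{\alpha_*}{u_e+\tau}. \label{KE}
\end{equation}
The argument leading to (\ref{LENS}) applies to the limiting problem with
$\vartheta=\arg\tau$. Writing $u_h=\av{1/u}^{-1}=B_*/\av B$, we obtain
\begin{equation}
u_e\in S\equiv\left\{\frac{u_h+w\av u}{1+w}\;:\;0\le\arg w\le\frac{3\pi}{4}\right\}.
\label{SEG}
\end{equation}
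The set $S$ is a circular segment in the upper half plane, and its chord is the
interval $[u_h,\av u]$.

No smaller closed set contains $u_e$ for all films with these two averages. To
see this, consider periodic stripes parallel to $\hat x$, with period $L$. They
are nonresonant, and $y$ takes the values $\tau[1+(2\pi n/L)^2]$. As
$L\to\infty$ at fixed profile, each of these tends to $\tau$, and Appendix B
gives
\begin{equation}
\frac1{u_e+\tau}\to\left\langle\frac1{u+\tau}\right\rangle. \label{WIDE}
\end{equation}
Fix any $t>0$, and let $u_0,u_1$ be the roots of $u^2-(\av u+t)u+tu_h$. This
polynomial is positive at $0$ and negative at $\av u$, so the roots are positive
and lie on either side of $\av u$. Mix them in the proportion that gives the mean
$\av u$. The mean of $1/u$ is then $t/(u_0u_1)=1/u_h$, as required, and
(\ref{WIDE}) gives
\begin{equation}
u_e\to\frac{tu_h+\tau\av u}{t+\tau}.
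\end{equation}
This is the point $w=\tau/t$, which traces the whole arc of $S$ as $t$ varies.

An interior point $u_c$ of the chord is approached by a film with $u=u_c$, except
on stripes where $u=\delta$ or $u=1/\delta$. As $\delta\to0$, the two averages are
met by area fractions asymptotic to $\delta(1/u_h-1/u_c)$ and $\delta(\av u-u_c)$,
respectively. Both are positive, and their contribution to (\ref{WIDE}) vanishes.

Finally, the two averages and the right side of (\ref{WIDE}) are linear in the
distribution of $u$. The values of $1/(u_e+\tau)$ approached by stripes therefore
form a closed convex set. This set contains the image of the boundary of $S$, and
hence the image of $S$. We conclude that \emph{the closure of the set of values of
$u_e$, over all nonresonant films with given $\av B$ and $\av{1/B}$, is exactly $S$.}

A simple bound on the damping $\alpha=\Im k_e$ follows. By (\ref{SEG}),
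$0\le\arg(u_e-u_h)\le3\pi/4$. Thus $u_e+\tau=u_h-t_1+it_2$, with $t_2\ge1$ and
$t_1\le t_2$. If $t_2\le u_h$, then
\begin{equation}
\frac{\alpha}{\alpha_*}=\frac{t_2}{(u_h-t_1)^2+t_2^2}
\le\frac{1}{u_h^2/t_2+2t_2-2u_h}\le\frac1{2(\sqrt2-1)u_h}.
\end{equation}
If $t_2>u_h$, then $\alpha/\alpha_*\le1/t_2<1/u_h$. In both cases
\begin{equation}
\alpha\le\frac{1+\sqrt2}{2}\,\frac{\av B}{B_*}\,\alpha_* . \label{SOFT}
\end{equation}
As $\av u\to\infty$, the segment $S$ fills the sector at $u_h$. The case of
equality, $t_1=t_2=u_h/\sqrt2$, is therefore approached whenever
$\av B\le B_*/\sqrt2$, and the constant in (\ref{SOFT}) is optimal. A uniform soft
film has only $\alpha\simeq\alpha_*(B/B_*)^2$.

The position of $u_e$ within $S$ depends on the domain size. Normalize $\bar s=1$
and put $\tilde u=u-\av u$. Then $u_e-\av u=(\tilde u,\tilde s)$, and the fluctuating
part of the equation gives $(\tilde s,(u+y)\tilde s)=-(\tilde s,\tilde u)$. Let
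$u_-=\inf u$, and define $E=(\tilde s,(u_-+|y|)\tilde s)$ and
$J=(\tilde u,(u_-+|y|)^{-1}\tilde u)$. Multiplying by $e^{-3\pi i/8}$ and taking the
real part gives $E\cos(3\pi/8)\le|(\tilde s,\tilde u)|\le\sqrt{EJ}$. Since
$\cos(3\pi/8)>1/3$,
\begin{equation}
|u_e-\av u|\le3J=3\int\frac{d\mu(\vec q)}{u_-+\sqrt2\,|\hat x+\vec q|^2},
\label{FINE}
\end{equation}
where $\mu$ is the power spectrum of $\tilde u$, with total weight $\av{\tilde u^2}$.
The integral tends to zero as the pattern is shrunk. This recovers Lucassen's
rule~\cite{COMP}, now with an error bound valid at any contrast.

\section{Consequences for Experiments}

Equation (\ref{MAX}) can be tested without any knowledge of the domain structure. At
small viscosity a clean surface of the same tension has $\Gamma\simeq4\omega\nu p$, so
no film can enhance the extinction by more than about $1/(2\sqrt2\,\epsilon)$. For water
at 200~Hz, with $\sigma=72$~dyn/cm and $\nu=0.01$~cm$^2$/s, one has
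$\epsilon\simeq0.08$ and $B_*\simeq8$~dyn/cm. The limiting enhancement is then about 4.5,
comparable to the enhancement reported in Ref.~\onlinecite{LEE}. A measured violation of
(\ref{MAX}) could not be explained by any arrangement of moduli or surface viscosities.
It would require effects outside the model, such as normal forces from line tension or
from a contrast in tension.

Below this ceiling the pattern matters greatly. Suppose that a stiff phase with $u_1<1$
covers a fraction $\phi$ of the surface, and a soft phase with $u_0>1$ covers the rest.
For wide stripes along the direction of propagation, (\ref{WIDE}) makes the damping linear
in $\phi$, with no peak. For small domains, (\ref{FINE}) gives $u_e\simeq\av u$, and the
damping rises to the full value $\alpha_*$ at
\begin{equation}
1-\phi=\frac{1-u_1}{u_0-u_1}.
\end{equation}
When the soft phase is a gas, $u_0\gg1$, and this peak lies near the dense end of the
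coexistence region. That is where the peak of Ref.~\onlinecite{LEE} was found, although
we have not attempted a fit to those data.

When both the wavelength and the damping are measured, (\ref{KE}) gives $u_e$. It must lie
in the segment (\ref{SEG}), which is fixed by the area fraction and by the moduli of the
pure phases at the wave frequency. The segment is optimal among all films with the given
averages. We do not claim that two prescribed phases can reach every point of it.

A single domain can be studied by detecting waves away from the forward direction, where
(\ref{SMALL}) predicts a signal at $\theta=\pi/2$ that is absent from the amplitudes of
Ref.~\onlinecite{CN}. By (\ref{AMP}), the elastic scattering length
$\int|g_{tt}|^2d\theta$ is of order $\epsilon^2$. The forward amplitude, which controls the
change in extinction, is of order $\epsilon$. Domains of fixed size therefore act mainly by
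changing the dissipation in the viscous boundary layer.

Apart from (\ref{EXAMP}) and (\ref{LENS}), the results of Sections III and V are limits at
fixed pattern, and we have not estimated their rate of convergence. They are intended for
domains larger than $\sqrt{\nu/\omega}$ and smaller than $1/\alpha_*$. Equations
(\ref{SERIES}), (\ref{DISC}), (\ref{MAX}) and (\ref{LENGTH}) carry no such restriction.

\appendix

\section{Elimination of the Bulk Flow}

At wavenumber $q$, the solutions of the linearized Navier--Stokes equations that decay with
depth have
\begin{equation}
v_z=q\Phi e^{qz}+We^{lz},\qquad \Pi=i\omega\Phi e^{qz}.
\end{equation}
The horizontal shear flow is not excited, because the tangential force in (\ref{BC}) is a
gradient. At the surface $v_z=-i\omega\eta$, and incompressibility gives
$\partial_zv_z=i\omega d$. With $l^2-q^2=-i\omega/\nu$, these two conditions yield
\begin{equation}
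W=-\nu(l+q)(d+q\eta),\qquad q\Phi=-i\omega\eta-W. \label{AW}
\end{equation}
The surface divergence of the first condition in (\ref{BC}) is
\begin{equation}
q^2s=\nu(\partial_z^2+q^2)v_z=-2i\omega\nu q^2\eta-i\omega W,
\end{equation}
and the second condition is
\begin{equation}
f=(g+\sigma q^2)\eta-i\omega\Phi+2i\omega\nu d .
\end{equation}
Substituting (\ref{AW}) gives (\ref{SYS}) and (\ref{ABC}).

\section{The Limit of Small Viscosity}

In scaled units $\nu=\epsilon^2$, $g+\sigma=1$, $B_*=\sqrt2\,\epsilon$ and
$\alpha_*h'(1)=\sqrt2\,\epsilon$. Put $\lambda=\epsilon l=\sqrt{\epsilon^2q^2-i}$. The
identity $Y=1/c+(b/c)^2/(a-b^2/c)$ becomes
\begin{equation}
y(q)=\frac{\sqrt2\,iq^2}{\lambda+\epsilon q}
+\left(\frac{\lambda-\epsilon q}{\lambda+\epsilon q}\right)^{2}
\frac{\sqrt2\,\epsilon q^2}{h(q)-4i\epsilon^2q\lambda/(\lambda+\epsilon q)} .
\label{YEX}
\end{equation}
Since $\lambda\to e^{-i\pi/4}$, and $q=1$ is the only zero of $h$ with $\Re q>0$, this gives
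the two limits of $y$ used in (\ref{POLES}). The convergence is not uniform near the
capillary resonance $q=1$, so the convergence of $(u+y)^{-1}$ needs a separate argument.

\emph{Uniform bound.} Let $\epsilon\le1/2$. For real $q>0$ we have
$|\lambda+\epsilon q|\ge|\lambda|\ge1$, $|\lambda-\epsilon q|\le|\lambda+\epsilon q|$ and
$\Re\lambda\le1+q$. For $q\le1/2$ we also have $h\le-1$. Equations (\ref{IMY}) and
(\ref{YEX}) then give
\begin{equation}
\Im y\ge\frac{q^2}{3(1+q)}\quad(q\ge0),\qquad |y|\le3q^2\quad(q\le1/2). \label{EST}
\end{equation}
Let $u_-\le u\le u_+$, and choose $0<q_0\le1/2$ with $3q_0^2\le u_-/2$. Put
$m_0=q_0^2/[3(1+q_0)]$. Suppose that $(u+y)s=F$, and split $s=s_<+s_>$ into wavenumbers below
and above $q_0$. The imaginary part of the inner product with $s$, and the real part of the
inner product with $s_<$, give
\begin{equation}
m_0\|s_>\|^2\le\|s\|\,\|F\|,\qquad
\tfrac12u_-\|s_<\|\le\|F\|+u_+\|s_>\| .
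\end{equation}
Consequently
\begin{equation}
\|s\|\le\frac{2}{u_-}\|F\|+\left(1+\frac{2u_+}{u_-}\right)\sqrt{\|s\|\,\|F\|/m_0},
\end{equation}
and $\|(u+y)^{-1}\|\le K$ for some $K$ independent of $\epsilon$. The estimates (\ref{EST})
also show that $|1+y|\ge1/18$.

\emph{Convergence.} Suppose that $y\to y_0$ pointwise, except on a set of wavevectors that
carries no spectral weight. Given $F$, let $s_0=(u+y_0)^{-1}F$, which exists by
(\ref{SERIES}). Put $\psi=(1+y_0)s_0$ and $s'=(1+y)^{-1}\psi$. Dominated convergence gives
$s'\to s_0$. Hence
\begin{equation}
(u+y)s'=\psi+(u-1)s'\to\psi+(u-1)s_0=F .
\end{equation}
The uniform bound now gives $\|(u+y)^{-1}F-s'\|\to0$, and so
\begin{equation}
(u+y)^{-1}F\to(u+y_0)^{-1}F \label{CONV}
\end{equation}
in mean square.

\emph{Applications.} In Section III the fields are square integrable on the plane, and the
circle $q=1$ has zero area. The source $\delta u\,e^{ik_jx}$ has bounded support and converges
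in mean square. Equation (\ref{CONV}) with $y_0=\tau q^2$ therefore gives the limit of
(\ref{TOT}) and of the integral in (\ref{EXAMP}).

In Section V we remove the factor $e^{ikx}$, so that a stationary component of wavevector
$\vec q$ is multiplied by $y(|k\hat x+\vec q|)$. Changing the value of $y$ on the coherent part
alone only rescales the solution, and leaves $C_e$ unchanged. We set that value equal to $\tau$
and count the coherent part in $s_>$, which preserves the uniform bound. The solution of
$(u+y)s=1$ then has mean
\begin{equation}
\bar s=\frac1{B_*C_e+\tau}.
\end{equation}
For a nonresonant pattern, (\ref{CONV}) applies as $\epsilon\to0$ and $k\to1$. The limit of
$\bar s$ is nonzero by (\ref{ID}), so $B_*C_e\to u_e$.

For the stripes, rescale the period to unity. The multipliers $\tau[1+(2\pi n/L)^2]$ have
imaginary part at least one, so $(u+y)^{-1}$ and $(1+y)^{-1}$ have norm at most one. The proof
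of (\ref{CONV}) applies with $y_0=\tau$ and gives $s\to1/(u+\tau)$. Its average is (\ref{WIDE}).

\end{document}
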